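\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\title{The $\mathcal{G}$-invariant determines almost all binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that almost every binary matroid on $n$ elements is determined, among binary matroids, by Derksen's $\G$-invariant, or equivalently by the numbers of flags of flats with given sizes. The same holds in each rank $r$ with $5\log_2 n\le r\le n-5\log_2 n$. If in addition $r\le n/16$, then almost every binary matroid of rank $r$ is determined by its $\G$-invariant among all matroids. In contrast, for $5\log_2 n\le r\le n^{1/7}$, almost every binary matroid of rank $r$ shares its Tutte polynomial with at least $2^{rn/2}$ non-isomorphic binary matroids.
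\end{abstract}

\maketitle

\section{The distinguishing power of the $\G$-invariant}\label{sec:intro}

Let $M$ be a rank-$r$ matroid on $[n]=\{1,2,\ldots,n\}$. Read the elements in the order given by a permutation $\pi$, and record a $1$ when the rank goes up and a $0$ when it does not. The result is the \emph{rank sequence} $\underline{r}(\pi)$. The \emph{$\G$-invariant}, introduced by Derksen \cite{Derksen}, is the formal sum
\[
\G(M)=\sum_{\pi}[\underline{r}(\pi)].
\]
It determines the Tutte polynomial and, by a theorem of Derksen and Fink \cite{DF}, every other valuative invariant. Bonin and Kung \cite[Theorem 3.3]{BK} proved that it is equivalent to the \emph{catenary data}, which give the number of flags $X_0\subset X_1\subset\cdots\subset X_r$ of flats with each sequence of sizes. They used this to extract many parameters that the Tutte polynomial misses.

How often does this information identify the matroid? Over all matroids, the expected answer is almost never. As Falk and Kung \cite{FK} observe, the $\G$-invariant of a sparse paving matroid records only its size, rank, and number of bases. So if almost all matroids are sparse paving, as conjectured in \cite{MNWW}, then the $\G$-invariant is asymptotically no stronger than the Tutte polynomial. Within a natural class the answer may be very different. Bollob\'as, Pebody, and Riordan \cite{BPR} conjectured that almost all graphs are determined, among graphs, by their Tutte polynomials.

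We prove the corresponding statement for binary matroids and the $\G$-invariant. Call a binary matroid $M$ \emph{determined} if every binary matroid $M'$ with $\G(M')=\G(M)$ is isomorphic to $M$. Logarithms are to base $2$.

\begin{thm}\label{thm:main}
Almost all binary matroids on $n$ elements are determined, whether they are counted with labels or up to isomorphism. Moreover, if $n$ is large and $5\log n\le r\le n-5\log n$, then all but a fraction $(\log n)^{-1/11}$ of the rank-$r$ binary matroids on $[n]$ are determined.
\end{thm}

The catenary data of a binary matroid count the maximal chains of subcodes of its code whose supports have given, strictly increasing, sizes. Thus almost every binary linear code is determined, up to equivalence, by these counts.

For a range of ranks we can drop the assumption that $M'$ is binary. For part of that range the Tutte polynomial behaves in the opposite way.

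\begin{thm}\label{thm:compare}
Let $r\ge5\log n$. Almost every rank-$r$ binary matroid $M$ on $[n]$ has the following properties.
\begin{enumerate}
\item If $r\le n/16$, then every matroid with the same $\G$-invariant as $M$ is isomorphic to $M$.
\item If $r\le n^{1/7}$, then at least $2^{rn/2}$ pairwise non-isomorphic binary matroids have the same Tutte polynomial as $M$.
\end{enumerate}
\end{thm}

The earlier uniqueness theorems for binary matroids that we know concern structured families; see \cite{BdM} for the Tutte polynomial, and see \cite{Bonin} for recent families of matroids determined by the $\G$-invariant. Complete invariants of all matroids are obtained by counting arbitrary tuples of subsets by their ranks and the ranks of their unions and intersections \cite{MOSS}. Counting only chains of subsets gives exactly the $\G$-invariant \cite{Wakefield}. For random binary codes, the closest results are those of Lefmann, Phelps, and R\"odl \cite{LPR}, who showed that there are no automorphisms in a range of dimensions like ours, and of Wild \cite{Wild}, who found the asymptotic number of isomorphism classes.

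The difficulty in Theorem \ref{thm:main} is that the $\G$-invariant sees only one chain at a time, and a typical binary matroid has no small circuits or cocircuits with which to label its elements. Our proof is an induction on the rank. In Section \ref{sec:read} we show that a chain that is the only one with its ranks and sizes reveals the $\G$-invariant of a contraction. Section \ref{sec:low} treats ranks up to $(\log n)^{1.9}$, where most contractions of very small rank can be found in this way. In Section \ref{sec:glue} we show that a few large contractions of a random binary matroid fit together in only one way. Section \ref{sec:markers} supplies many such contractions, and Section \ref{sec:reduce} completes the induction. Theorem \ref{thm:compare} is proved in the last section.

Two ideas come from random graphs. Identifying objects by their extreme sizes goes back to Babai, Erd\H{o}s, and Selkow \cite{BES}. Gluing large pieces along rigid overlaps is the method of Bollob\'as \cite{Bollobas}. We also use the linearity test of Blum, Luby, and Rubinfeld \cite{BLR}.

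\section{Reading contractions from the $\G$-invariant}\label{sec:read}

We follow Oxley \cite{Oxley} for matroid terminology. A set is \emph{cyclic} if it is a union of circuits. The first part of the next lemma is essentially due to Bonin and Kung.

\begin{lemma}\label{lem:read}
Let $\G(M')=\G(M)$.
\begin{enumerate}
\item Suppose that $X_i\subset X_{i+1}\subset\cdots\subset X_j$ is the only saturated chain of flats of $M$ with its ranks and sizes. Then $M'$ has a flat $X'$ with $\G(M'/X')=\G(M/X_j)$.
\item Suppose that $M$ has exactly one pair $Z\subset Y$ of cyclic sets with sizes $w$ and $s$ and nullities $1$ and $h$. Then $M'$ has a set $Y'$ with $\G(M'/Y')=\G(M/Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Lemma 5.1]{BK}, the catenary data determine $\sum\G(M|X_i)\otimes\G(M/X_j)$, summed over the saturated chains with given ranks and sizes. Sending each symbol in the first factor to $1$ gives $|X_i|!\sum\G(M/X_j)$. The sum of the coefficients then gives the number of chains, and (1) follows.

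For (2), cut each rank sequence after positions $w$ and $s$. This turns $\G(M)$ into
\[
\sum\G(M|Z)\otimes\G(M|Y/Z)\otimes\G(M/Y),
\]
summed over all $Z\subset Y$ of sizes $w$ and $s$. A pair is of the stated kind if and only if the first two minors have no coloops and have nullities $1$ and $h-1$. The nullity is the number of $0$'s in a symbol. A rank sequence of a matroid $N$ ends in $j$ ones exactly when the last $j$ elements are coloops. So the number $b_j$ of $j$-sets of coloops is a linear function of $\G(N)$. Hence so is $\sum_j(-1)^jb_j$, which is $1$ if $N$ has no coloops and $0$ otherwise. Thus $\G(M)$ determines $\sum\G(M/Y)$ over the pairs of the stated kind, and we finish as before.
\end{proof}

The \emph{code} $C\subseteq\F^n$ of a binary matroid $M$ is the row space of any matrix that represents it. This gives a bijection between binary matroids on $[n]$ and subspaces of $\F^n$, under which isomorphisms are permutations of coordinates. We write $\wt(x)$ for the number of nonzero entries of a word $x$. We view the column $a_e$ of an element $e$ as a linear functional on $C$. A \emph{cycle} is a set of elements whose columns sum to zero, and we identify sets with their incidence vectors. For $S\subseteq[n]$, let $C_S$ consist of the words of $C$ that vanish on $S$. Deleting the coordinates in $S$ from $C_S$ gives the code of $M/S$.

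Let $M(n,r)$ be the matroid of a uniformly random $r\times n$ matrix $A$ over $\F$. For $r\le n/2$, it has rank $r$ with probability at least $1-2^{-n/2}$, and given this it is uniformly distributed. Let $p(n,r)$ be the probability that $M(n,r)$ is not determined.

Throughout, $n$ is large and $L=\log n$. The letter $c$ denotes positive absolute constants, which may differ from place to place, and all estimates are uniform in $r$. We use the binary entropy function $H$ and the standard bounds
\begin{equation}\label{eq:entropy}
\begin{gathered}
nH(s/n)-O(L)\le\log\binom ns\le s\log(\ee n/s),\\
H(x)\ge x\log(1/x)+x(1-x)\log\ee.
\end{gathered}
\end{equation}
We also need an estimate of Littlewood--Offord type.

\begin{lemma}\label{lem:LO}
Let $X_1,\ldots,X_n$ be independent random real vectors with finite ranges. Let $v_1,\ldots,v_g$ be linearly independent, and let $I_1,\ldots,I_g$ be disjoint subsets of $[n]$ of size at least $b$. Suppose that for $e\in I_j$ there are two values, differing by $v_j$, each of which $X_e$ takes with probability at least $\rho$. Then $\sum_eX_e$ takes no value with probability greater than $(2\rho b)^{-g/2}$.
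\end{lemma}

\begin{proof}
For $e\in I_j$, sample $X_e$ by first tossing a coin with success probability $2\rho$. On success, choose fairly between the two values; on failure, use the residual distribution. Condition on everything except the fair choices. If there are $B_j$ successes in $I_j$, then the sum is a constant plus $\sum\xi_jv_j$, where the $\xi_j$ are independent with distributions $\mathrm{Bin}(B_j,1/2)$. So each value has conditional probability at most $\prod(B_j+1)^{-1/2}$. The $B_j$ are independent, and $\mathbb{E}(B_j+1)^{-1/2}\le(\mathbb{E}(B_j+1)^{-1})^{1/2}\le(2\rho b)^{-1/2}$.
\end{proof}

\section{Matroids of low rank}\label{sec:low}

The result of this section is the base of our induction.

\begin{thm}\label{thm:low}
If $5L\le r\le L^{1.9}$, then $p(n,r)\le n^{-c}$.
\end{thm}

In this section, set
\[
d=\lceil2\log L\rceil,\qquad m=d+2,\qquad k=\lceil20mr/L\rceil.
\]
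Note that $2^{m(m+k)}=n^{o(1)}$. For a subspace $D$ of row vectors in $\F^r$, let $D^\perp$ be the space of columns that it annihilates. Set $Z(D)=\{e:a_e\in D^\perp\}$ and $z(D)=|Z(D)|$. A \emph{tower} is a chain $D_0\subset D_1\subset\cdots\subset D_k$ of subspaces with $\dim D_t=m+t$. Its \emph{size sequence} is $(z(D_0),\ldots,z(D_k))$.

Let $\beta(z,z')=\binom{z}{z'}2^{-z}$. Call the pair $(z,z')$ \emph{rare} if
\[
z'>z/2\qquad\text{and}\qquad\tfrac12n^{-0.3}\le2^r\beta(z,z')\le n^{-0.3}.
\]
For $z=n^{1-o(1)}$, Stirling's formula shows that the rare pairs have $z'=z/2+\Theta(\sqrt{rz})$, and that there are $\Theta(\sqrt{z/r})=n^{1/2-o(1)}$ of them. Call a sequence $(z_0,z_1,\ldots)$ with at most $k+1$ terms \emph{rare} if $n2^{-m-1}\le z_0\le n/2$ and all consecutive pairs are rare. The ratios $\rho_t=z_t/z_{t-1}$ then lie between $0.5$ and $0.6$, and all the numbers $z_t$ and $z_{t-1}-z_t$ are $n^{1-o(1)}$.

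\begin{lemma}\label{lem:rival}
Given that a fixed tower $(D_t)$ has a fixed rare size sequence $(z_t)$, the expected number of other towers with this size sequence is at most $n^{-0.3+o(1)}$.
\end{lemma}

\begin{proof}
Condition on the sets $Z(D_t)$, and call the resulting measure $P$. Set $V_0=\F^r-D_0^\perp$, $V_t=D_{t-1}^\perp-D_t^\perp$ for $1\le t\le k$, and $V_{k+1}=D_k^\perp$. Under $P$ the columns are independent, each is uniform on one of the sets $V_i$, and each $V_i$ is used by $n^{1-o(1)}$ columns.

Fix another tower $(\tilde D_t)$, and let $\mathcal{E}$ be the event that it has size sequence $(z_t)$. Let $g\ge1$ be the number of indices $t$ with $\tilde D_t\ne D_t$. Call an index $t\ge1$ \emph{new} if $\tilde D_t\not\subseteq D_k+\tilde D_{t-1}$, and let $f$ be the number of new indices. A new index has $\tilde D_t\ne D_t$, so $f\le g$. We claim that
\begin{equation}\label{eq:rival}
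P(\mathcal{E})\le2^{-rf}n^{-(0.3-o(1))g}.
\end{equation}

For a new index $t$, choose $u_t\in\tilde D_t-\tilde D_{t-1}$. Given the values of $a_e$ on $D_k+\tilde D_{t-1}$, the bit $u_ta_e$ is fair. Define a measure $Q$ by biasing these bits: when $a_e\in\tilde D_{t-1}^\perp$, let $u_ta_e$ be $0$ with probability $\rho_t$. The columns are still independent under $Q$. On $\mathcal{E}$, the density of $Q$ with respect to $P$ is the constant
\[
\prod_{t\text{ new}}\frac{\binom{z_{t-1}}{z_t}\rho_t^{z_t}(1-\rho_t)^{z_{t-1}-z_t}}{\beta(z_{t-1},z_t)}.
\]
Each numerator is the probability that a binomial variable equals its mean, which is at least $(2n)^{-1/2}$. Hence
\begin{equation}\label{eq:tilt}
P(\mathcal{E})\le(\sqrt2\cdot2^{-r}n^{0.2})^f\,Q(\mathcal{E}).
\end{equation}

To bound $Q(\mathcal{E})$, let $X(a)\in\{0,1\}^{k+1}$ record which of the spaces $\tilde D_t^\perp$ contain $a$. The event $\mathcal{E}$ prescribes $\sum_eX(a_e)$. For a column that uses $V_i$, each value in $X(V_i)$ has $Q$-probability at least $2^{-2(m+k)}(0.8)^k=n^{-o(1)}$.

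We show that the differences $X(a)-X(a')$, with $a$ and $a'$ in a common $V_i$, span a space of dimension at least $g$. Suppose that $(\alpha_t)$ is orthogonal to them. Then $\sum\alpha_t1_{\tilde D_t^\perp}$ is constant on each $V_i$, so it is a linear combination of $1$ and the functions $1_{D_t^\perp}$. Any two chains of subspaces have a common adapted basis. In the corresponding coordinates $y_j$, the indicator functions of distinct spaces from the two chains are distinct products of factors $1-y_j$. So they and the constant $1$ are linearly independent. Hence $\alpha_t=0$ whenever $\tilde D_t\ne D_t$, as required.

Choose $g$ linearly independent differences, and give each its own block of $n^{1-o(1)}$ columns that use the relevant $V_i$. Lemma \ref{lem:LO} gives $Q(\mathcal{E})\le n^{-(1/2-o(1))g}$. With (\ref{eq:tilt}), this proves (\ref{eq:rival}).

Now sum (\ref{eq:rival}) over towers. For given $g$, there are at most $(2k+2)^g=n^{o(g)}$ ways to choose the indices with $\tilde D_t\ne D_t$ and the new ones among them. Given $\tilde D_{t-1}$, there are at most $2^r$ choices of $\tilde D_t$ if $t$ is new, and at most $|D_k|=n^{o(1)}$ otherwise. There are $n^{o(1)}$ choices of $\tilde D_0$ inside $D_k$. So the towers with $\tilde D_0\subseteq D_k$ contribute at most $\sum_{g\ge1}n^{-(0.3-o(1))g}$. If $\tilde D_0\not\subseteq D_k$, then $g=k+1$, and there are at most $2^{mr}$ choices of $\tilde D_0$. These towers contribute at most $2^{mr}n^{-k/4}\le2^{-4mr}$.
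\end{proof}

\begin{lemma}\label{lem:tower}
Fix an $m$-dimensional space $D_0$. With probability at least $1-n^{-0.19}$, some tower that starts at $D_0$ has a size sequence that no other tower has.
\end{lemma}

\begin{proof}
We have $n2^{-m-1}\le z(D_0)\le n/2$ except with probability $o(1/n)$. Assume this, and build a tower at random. Call an $(m+t)$-dimensional space $D\supset D_{t-1}$ \emph{eligible} if $(z(D_{t-1}),z(D))$ is rare. Set
\[
T_t(z)=(2^{r-m-t+1}-1)\sum_{z':\,(z,z')\text{ rare}}\beta(z,z').
\]
For the values of $z$ that arise, $T_t(z)\ge n^{0.2-o(1)}$. If fewer than $T_t(z(D_{t-1}))/2$ spaces are eligible, stop. Otherwise let $D_t$ be a uniformly random eligible space.

Given $A$, this process picks a particular chain $D_0\subset\cdots\subset D_t$ with rare sizes $(z_i)$ with probability at most $\prod_{i\le t}2/T_i(z_{i-1})$. Given $z_0$, the sum of $\prod_{i\le t}\beta(z_{i-1},z_i)/T_i(z_{i-1})$ over all chains and rare sequences is $1$. Hence, for any property $\mathcal{B}$ of $A$ and a chain,
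\begin{equation}\label{eq:greedy}
\Pr(\text{step $t$ is completed and $\mathcal{B}$ holds})\le2^t\max\Pr\bigl(\mathcal{B}\mid z(D_i)=z_i\text{ for }i\le t\bigr),
\end{equation}
where the maximum is over fixed chains and rare sequences.

For a fixed chain, condition on the words $uA$ with $u\in D_t$. The sizes of the extensions of $D_t$ are then pairwise independent with distribution $\mathrm{Bin}(z_t,1/2)$. By Chebyshev's inequality, too few are eligible with probability at most $4/T_{t+1}(z_t)$. By (\ref{eq:greedy}), the process stops early with probability at most $k2^kn^{-0.2+o(1)}$. By (\ref{eq:greedy}) and Lemma \ref{lem:rival}, it produces a tower whose size sequence is shared with probability at most $2^kn^{-0.3+o(1)}$. Finally, $2^k=n^{o(1)}$.
\end{proof}

The \emph{profile} of a tuple $(x_1,\ldots,x_j)$ of words is the function $\xi\mapsto\wt(\sum\xi_ix_i)$ on $\F^j$.

\begin{lemma}\label{lem:profile}
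With probability $1-o(1/n)$, for every $j\ge d$, distinct linearly independent $j$-tuples in $C$ have distinct profiles.
\end{lemma}

\begin{proof}
It suffices to treat $j=d$. Fix distinct independent $d$-tuples $(u_i)$ and $(v_i)$ in $\F^r$, and write $u_\xi=\sum\xi_iu_i$ and $v_\xi=\sum\xi_iv_i$. The tuples $(u_iA)$ and $(v_iA)$ have the same profile if and only if $\sum_eX(a_e)=0$, where
\[
X(a)=\bigl((-1)^{u_\xi a}-(-1)^{v_\xi a}\bigr)_{\xi\in\F^d}.
\]
At least $2^{d-1}$ of the pairs $\{u_\xi,v_\xi\}$ have distinct members. These pairs are the edges of a loopless multigraph of maximum degree at most two, so at least $2^{d-2}$ of them form a forest. Since distinct characters are linearly independent, the values of $X$ span a space of dimension at least $2^{d-2}\ge L^2/4$. Each value, including $0$, has probability at least $2^{-2d}$. By Lemma \ref{lem:LO}, the profiles agree with probability at most $2^{-L^3/9}$. There are at most $2^{2dr}\le2^{L^2}$ pairs of tuples.
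\end{proof}

\begin{lemma}\label{lem:PZ}
Let $E$ and $E'$ be distinct sets of linear functionals on a finite binary vector space. Suppose that in each set no nonempty subset of at most four elements sums to zero. Then
\[
F(x)=\sum_{a\in E}(-1)^{a(x)}-\sum_{a\in E'}(-1)^{a(x)}
\]
is nonzero for at least a twelfth of the vectors $x$.
\end{lemma}

\begin{proof}
We may assume that the sets are disjoint. Let $N=|E|+|E'|$. For uniformly random $x$, we have $\mathbb{E}F^2=N$. The two sums have fourth moments at most $3|E|^2$ and $3|E'|^2$, so Minkowski's inequality gives $\mathbb{E}F^4\le12N^2$. By the Cauchy--Schwarz inequality, $\Pr(F\ne0)\ge(\mathbb{E}F^2)^2/\mathbb{E}F^4$.
\end{proof}

We use the following form of the linearity test \cite{BLR}. If a map $f$ between finite binary vector spaces satisfies $f(x+y)=f(x)+f(y)$ for all but a fraction $\delta<1/6$ of the pairs $(x,y)$, then some linear map agrees with $f$ on all but a fraction $2\delta$ of the vectors.

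\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $M=M(n,r)$ and $\delta=n^{-0.09}$. Call an $m$-dimensional space $D$ \emph{visible} if it satisfies the conclusion of Lemma \ref{lem:tower} and, in $M/Z(D)$, the rank-$1$ flats have distinct sizes and the hyperplanes have distinct sizes. With probability $1-n^{-c}$, the conclusion of Lemma \ref{lem:profile} holds, along with the following.
\begin{enumerate}
\item[(i)] If $\dim D\le m+k+1$, then every functional on $D$ is the restriction of a column.
\item[(ii)] No circuit of $M$ has at most four elements.
\item[(iii)] All but a fraction $\delta$ of the $m$-dimensional spaces are visible.
\end{enumerate}
Indeed, (i) and (ii) follow from union bounds, the second using $r\ge5L$. By Lemma \ref{lem:LO} with $g=1$, each of the $n^{o(1)}$ possible coincidences of sizes in $M/Z(D)$ has probability at most $n^{-1/2+o(1)}$. So (iii) follows from Lemma \ref{lem:tower} and Markov's inequality. By (i), $M$ has rank $r$, and for $j\le m+k$ the map $D\mapsto Z(D)$ is a bijection from the $j$-dimensional spaces onto the flats of corank $j$.

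Let $M'$ be binary with code $C'$, and let $\G(M')=\G(M)$. Then $M'$ has rank $r$ and also satisfies (ii). For visible $D$, Lemma \ref{lem:read}(1) gives a flat $X'$ with $\G(M'/X')=\G(M/Z(D))$. The catenary data give the sizes of the rank-$1$ flats and of the hyperplanes, with multiplicities \cite[Proposition 5.2]{BK}. They also tell which pairs of sizes occur in a common flag. Since the sizes are distinct, this determines the hyperplanes up to isomorphism, so $M'/X'\cong M/Z(D)$. Hence there is a weight-preserving linear injection of the subcode $DA$ into $C'$.

Call a tuple in $C'$ \emph{matched} if some independent tuple in $C$ has the same profile. Apply the injections just found to the ordered bases of the subcodes $DA$ with $D$ visible. These bases have distinct profiles, so their images are distinct. Since $\dim C'=\dim C$, all but a fraction $2\delta$ of the $m$-tuples in $C'$ are matched. So there is a $d$-tuple $B$ in $C'$ such that $(B,x,y)$ is matched for all but a fraction $2\delta$ of the pairs $(x,y)$.

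If $(B,x)$ is matched, let $f(x)$ be the last entry of the unique independent tuple in $C$ with its profile. Otherwise let $f(x)=0$. Whenever $(B,x,y)$ is matched, we have $f(x+y)=f(x)+f(y)$ and $\wt f(x)=\wt(x)$. By the linearity test, there is a linear map $\psi:C'\to C$ with $\wt\,\psi(x)=\wt(x)$ for all but a fraction $6\delta$ of the words $x$.

If $\psi(v)=0$ for some $v\ne0$, then
\[
\wt(x+v)-\wt(x)=\sum_{e:\,v_e=1}(-1)^{x_e}
\]
vanishes for all but a fraction $12\delta$ of the words $x$. This contradicts Lemma \ref{lem:PZ} with $E'=\emptyset$. So $\psi$ is an isomorphism. Now apply Lemma \ref{lem:PZ} to $E=\{a_e\circ\psi:e\in[n]\}$ and the set $E'$ of columns of $M'$. Here $F(x)=2(\wt(x)-\wt\,\psi(x))$, so $E=E'$. Thus $M'\cong M$.
\end{proof}

\section{Reconstructing a matroid from its contractions}\label{sec:glue}

A permutation $\tau$ of $[n]$ acts on words by $(\tau x)_e=x_{\tau(e)}$. Call a rank-$r$ binary matroid $M$ on $[n]$ \emph{rigid} if it satisfies the following conditions.
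\begin{enumerate}
\item[(R1)] $M$ has no loops, and every nonzero word of $C$ has weight at least $n/10$.
\item[(R2)] If $|S|\le0.8r$ and $\tau C_S\subseteq C$, then $\tau x=x$ for all $x\in C_S$.
\item[(R3)] If $|S|\le0.8r$, then $M/S$ can be made simple by deleting at most $20L$ elements.
\end{enumerate}

\begin{lemma}\label{lem:rigid}
If $L^{1.9}\le r\le n/2$, then $M(n,r)$ has rank $r$ and is rigid with probability $1-O(1/n)$.
\end{lemma}

\begin{proof}
Full rank and (R1) follow from union bounds, since $H(0.1)<1/2$. Set $b=\lceil10L\rceil$. For a fixed $S$ with $|S|\le0.8r$, the probability that $b$ given disjoint sets of size one or two are all circuits of $M/S$ is at most $2^{-0.2rb}$. There are at most $2^{rL}n^{2b}$ choices of $S$ and these sets. So with high enough probability every family of disjoint circuits of size at most two in every such $M/S$ has fewer than $b$ members. Deleting a maximal family gives (R3).

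For (R2), we exclude two events. In both, $S$ ranges over the sets of size $\lfloor0.8r\rfloor$.

The first event is that, for some $S$ and $\tau$, there are $x_1,\ldots,x_b\in C_S$ such that the $2b$ words $x_i,\tau x_i$ lie in $C$ and are linearly independent. Any $2b$ given independent words lie in $C$ with probability at most $2^{2b(r-n)}$. So this event has probability at most
\[
2^nn!\,2^{b(n-|S|)}2^{2b(r-n)}\le2^{n+nL-0.39nb}.
\]

The second event is that, for some $S$, there are $N=\lceil n/60\rceil$ disjoint pairs $\{e,f\}$, none contained in $S$, such that the sums $a_e+a_f$ and the columns in $S$ span a space of dimension at most $|S|+2b$. For a fixed choice, these vectors are independent and uniform. The event requires at least $N-2b$ of them to lie in the span of their predecessors while that span has dimension at most $0.9r$. This has probability at most $2^n2^{-0.1r(N-2b)}$, and there are at most $2^nn^n$ choices. So both events have probability $o(1/n)$.

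Assume that (R1) holds and neither event occurs. Suppose that $|S_0|\le0.8r$, that $\tau C_{S_0}\subseteq C$, and that $\tau x\ne x$ for some $x\in C_{S_0}$. By (R1), $x_e\ne x_{\tau(e)}$ for at least $n/10$ elements $e$. For each of them, $e$ or $\tau(e)$ lies outside $S_0$. So $\tau$ moves at least $n/20$ elements outside $S_0$. Enlarge $S_0$ to a set $S$ of size $\lfloor0.8r\rfloor$ that misses $\lceil n/20\rceil$ of them. Among these we can choose $N$ elements $e$ for which the pairs $\{e,\tau(e)\}$ are disjoint.

Take a maximal list $x_1,\ldots,x_i$ in $C_S$ for which the words $x_j,\tau x_j$ are independent, and let $W$ be the span of these words. Then $\dim W<2b$. By maximality, each $y\in C_S$ has $y\in W$, $\tau y\in W$, or $y+\tau y\in W$. Since $|C_S|\ge2^{0.2r}$, the first two cases cover less than half of $C_S$. The third case defines a subspace, so it covers all of $C_S$. Hence the restrictions of the functionals $a_e+a_{\tau(e)}$ to $C_S$ span a space of dimension less than $2b$. This is the second event, a contradiction.
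\end{proof}

Call subsets $Y$ and $\tilde Y$ of a binary matroid $M$ \emph{transverse} if the following hold.
\begin{enumerate}
\item[(T1)] $M/(Y\cup\tilde Y)$ is simple, and each cycle in $Y\cup\tilde Y$ is the sum of a cycle in $Y$ and a cycle in $\tilde Y$.
\item[(T2)] Each nonempty cycle in one of the two sets has less than half of its elements in the other.
\end{enumerate}
The point of the next theorem is that the contractions are given only up to isomorphism.

\begin{thm}\label{thm:glue}
Let $M$ be a rigid rank-$r$ binary matroid on $[n]$. Let $Y_1,\ldots,Y_k$, where $2\le k\le n^{1/4}$, be pairwise transverse sets of size at most $0.4r$ with empty intersection. If $M'$ is a loopless rank-$r$ binary matroid on $[n]$ and each $M/Y_j$ is isomorphic to a contraction of $M'$, then $M'\cong M$.
\end{thm}

\begin{proof}
Let $M'$ have code $C'$ and columns $a'_f$. Extend an isomorphism $M'/Y_j'\to M/Y_j$ to a permutation $\sigma_j$ of $[n]$, so that $\sigma_j(Y_j')=Y_j$. It induces a linear isomorphism $\psi_j:C'_{Y_j'}\to C_{Y_j}$ with $(\psi_jx)_{\sigma_j(f)}=x_f$.

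\emph{Step 1: the permutations nearly agree.} Fix $j\ne l$, and let $S=\sigma_j(Y_j'\cup Y_l')$. Then $\psi_j$ maps $C'_{Y_j'\cup Y_l'}$ onto $C_S$, and $\psi_l\psi_j^{-1}$ maps $C_S$ into $C$ by permuting coordinates. By (R2), $\psi_j$ and $\psi_l$ agree on $C'_{Y_j'\cup Y_l'}$. So, for each $f$, the functionals $a_{\sigma_j(f)}$ and $a_{\sigma_l(f)}$ agree on $C_S$.

Suppose that $f\notin Y_j'\cup Y_l'$ and $\sigma_j(f)\ne\sigma_l(f)$. Then either $\sigma_j(f)$ is a loop of $M/S$, or $\sigma_j(f)$ and $\sigma_l(f)$ are parallel in $M/S$. By (R3), there are at most $40L$ such elements $f$. Call $f$ \emph{exceptional} if it is such an element for some pair $j,l$. Let $B$ consist of the images of the exceptional elements under all the $\sigma_j$. Then $|B|\le20k^3L$.

\emph{Step 2: the maps $\psi_j$ have a common linear extension.} For non-exceptional $f\notin\bigcap Y_j'$, let $\sigma(f)$ be the common value of $\sigma_j(f)$ over all $j$ with $f\notin Y_j'$. Each $e\notin B$ lies outside some $Y_j$, so it has a preimage under $\sigma$. Hence all but at most $2|B|$ elements $e$ lie outside $B$ and have exactly one preimage $f$.

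Fix such $e$ and $f$. If $e\notin Y_j$, then $\sigma_j(f)=e$. If $e\in Y_j$, then $f\in Y_j'$, since otherwise $e=\sigma_j(f)\notin Y_j$. In both cases $(\psi_jx)_e=x_f$ for all $x\in C'_{Y_j'}$. Therefore, if $x_j\in C'_{Y_j'}$ and $\sum x_j=0$, then $\sum\psi_jx_j$ has weight at most $2|B|<n/10$. By (R1), it is zero. So the $\psi_j$ extend to a linear surjection
\[
\psi:\sum_jC'_{Y_j'}\longrightarrow\sum_jC_{Y_j}.
\]

\emph{Step 3: $\psi$ is an isomorphism from $C'$ to $C$.} Let $U_j$ be the span of the columns in $Y_j$, which is the annihilator of $C_{Y_j}$. We show that $\bigcap U_j=0$. Let $v$ be in this intersection, and let $l\ne1$. Then $v$ is the sum of the columns in a subset of $Y_1$, and also of those in a subset of $Y_l$. The two subsets differ by a cycle. By (T1), we can change each by a cycle to make them equal. So $v$ is the sum of the columns in a set $R_l\subseteq Y_1\cap Y_l$.

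For $l,l'\ne1$, the set $R_l+R_{l'}$ is a cycle in $Y_1$ that is covered by $Y_l\cup Y_{l'}$. By (T2), it is empty. So $R_l$ does not depend on $l$, and therefore lies in $\bigcap Y_j=\emptyset$. Thus $v=0$. It follows that $\sum C_{Y_j}=C$. Since $\dim C'=\dim C$, the map $\psi$ is an isomorphism from $C'$ to $C$. Identifying the codes by $\psi$, we have
\begin{equation}\label{eq:cong}
a'_f\equiv a_{\sigma_j(f)}\pmod{U_j}\qquad\text{for all $f$ and $j$.}
\end{equation}

\emph{Step 4: the columns agree.} Suppose that $e\notin Y_j\cup Y_l$, where $j\ne l$, and let $f=\sigma_l^{-1}(e)$. By (\ref{eq:cong}), $a_{\sigma_j(f)}\equiv a_e$ modulo $U_j+U_l$. Since $M/(Y_j\cup Y_l)$ is simple, $\sigma_j(f)=e$. So we may define $\varphi(e)$ to be $\sigma_j^{-1}(e)$ for any $j$ with $e\notin Y_j$. The map $\varphi$ takes $[n]-Y_j$ onto $[n]-Y_j'$.

By (\ref{eq:cong}) and Step 3, an element of $\bigcap Y_j'$ would be a loop of $M'$. Hence $\varphi$ is onto, so it is a permutation, and $\varphi(Y_j)=Y_j'$. Now $a'_{\varphi(e)}-a_e$ lies in every $U_j$: if $e\notin Y_j$ this is (\ref{eq:cong}), and if $e\in Y_j$ then both terms lie in $U_j$. So $a'_{\varphi(e)}=a_e$ for all $e$.
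\end{proof}

\section{Markers}\label{sec:markers}

In this section and the next, $L^{1.9}<r\le n/2$. We need many pairs $Z\subset Y$ to which Lemma \ref{lem:read}(2) applies. To get them, we take $Y$ to be about as small as a set of its nullity can be. We then adjust the size of the circuit $Z$ so that the expected number of such pairs is slightly less than one. The parameters depend on the rank:
\[
\begin{array}{llll}
\text{Case I:}&r\le L^{20},&h=\lfloor L/10\rfloor,&\eps=L^{-0.1};\\[2pt]
\text{Case II:}&r>L^{20},&h=2,&\eps=L^{-3}.
\end{array}
\]

A \emph{marker} is a pair $(x,K)$, where $K$ is an $h$-dimensional subspace of $\F^n$ and $x$ is a nonzero word of $K$. Its \emph{support} is the union $Y$ of the supports of the words of $K$, and its \emph{type} is $(w,s)=(\wt(x),|Y|)$. It is \emph{present} if all words of $K$ are cycles of $M(n,r)$, which has probability $2^{-rh}$. These events are independent for markers whose spaces are linearly independent. Let $\mu(w,s)$ be the expected number of present markers of type $(w,s)$.

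\begin{lemma}\label{lem:markers}
There are a set $\Lambda$ of types and a permutation-invariant family of markers with types in $\Lambda$, called \emph{typical}, with the following properties.
\begin{enumerate}
\item We have $\mu(w,s)\le\eps$ on $\Lambda$. The sum $t=\sum_\Lambda\mu(w,s)$ satisfies $\eps^{-3}\le t\le r$, and $t\ge r/L^7$ in Case II.
\item Each $(w,s)\in\Lambda$ has $cr/\log(2n/r)\le s\le0.4r$ and $h\le s/10$. In Case I, $s\ge r/12$.
\item All but a fraction $\eps$ of the markers of each type in $\Lambda$ are typical. If $(x,K)$ is typical of type $(w,s)$, then each nonzero word of $K$ has weight at least $s/10$ and more than $w/2$.
\item Given that a typical marker $(x,K)$ is present, the expected number of other present markers $(\tilde x,\tilde K)$ with type in $\Lambda$ and $K\cap\tilde K\ne0$ is at most $n^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The types.} Let $I(s)$ be the interval $[0.1s,0.2s]$ in Case I and $[0.67s,0.68s]$ in Case II. Set
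\[
\mu_0(w,s)=\binom ns\binom sw2^{-rh}\cdot
\begin{cases}2^{(h-1)(s-h)}&\text{in Case I,}\\2^{w-1}&\text{in Case II.}\end{cases}
\]
In Case II, $\mu=\mu_0$ for $w\in I(s)$. In Case I, $\mu=\Theta(\mu_0)$ for $h\le s\le r$. Indeed, $\Theta(2^{(h-1)(s-h)})$ spaces of dimension $h$ on a given $s$-set contain a given word, and at most a fraction $s2^{1-h}$ of them have smaller support.

On $I(s)$, raising $w$ by one multiplies $\mu_0$ by a factor in $[3,9]$ in Case I and in $[0.9,0.99]$ in Case II. Let $\lambda(s)$ be the value of $\log\mu_0(w,s)$ at the integer $w$ nearest the midpoint of $I(s)$. As $w$ runs through $I(s)$, the value of $\log\mu_0$ passes from one end of the interval $[\lambda(s)-cs,\lambda(s)+cs]$ to the other in bounded steps. Also, $|\lambda(s+1)-\lambda(s)|=O(L)$.

We find a point $s^*$ at which $\lambda$ changes sign, so that $\lambda(s^*)=O(L)$. In Case I, $\lambda(s)=L(1.1s-0.1r+o(r))$ for $r/20\le s\le r/5$, so we get $s^*=(1/11+o(1))r$. In Case II,
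\begin{equation}\label{eq:upper}
\mu(w,s)\le(3\ee n/s)^s\,4^{-r},
\end{equation}
so $\lambda(\lceil r/L\rceil)<0$. For $s=\lfloor0.4r\rfloor$ we have $s/n\le0.2$. Then (\ref{eq:entropy}) and $H(0.675)+0.675>1.58$ give
\[
\lambda(s)\ge(3.47+1.58)s-2r-O(L)>0.
\]
So we get $s^*$ with $r/L\le s^*\le0.4r$.

Let $\ell=\lfloor L^{0.8}\rfloor$ in Case I and $\ell=\lfloor r/L^3\rfloor$ in Case II. For $s^*-\ell<s\le s^*$, we have $\lambda(s)=O(\ell L)=o(s)$. So for each such $s$ we can choose $w\in I(s)$ with $c\eps\le\mu(w,s)\le\eps$. Let $\Lambda$ consist of these $\ell$ types. Then $c\eps\ell\le t\le\ell$, which gives (1). In Case II, (\ref{eq:upper}) gives
\begin{equation}\label{eq:lower}
s\log(3\ee n/s)\ge2r-O(L)\qquad\text{for }(w,s)\in\Lambda.
\end{equation}
This implies $s\ge cr/\log(2n/r)$. The rest of (2) is clear.

\emph{Typical markers in Case I.} Call $(x,K)$ typical if
\begin{enumerate}
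\item[(a)] each word of $K-\{0,x\}$ has weight at least $s/3$, and
\item[(b)] each subspace of $K$ with codimension $g$ and dimension at least $h/20$ has support of size at least $s-2g$.
\end{enumerate}
Fix $x$ and $Y$, and let $K$ be spanned by $x$ and $h-1$ uniformly random words supported in $Y$. With probability $1-o(1)$ this gives a marker with support $Y$, and given this the marker is uniformly distributed. Condition (a) fails with probability at most $2^h2^{-cs}$. A subspace that violates (b) has $g\ge1$, and it meets the span of the random words in dimension at least $j=h-1-g$. So, for given $g$, a violation has probability at most $4\cdot2^{gj}(s2^{-j})^{2g+1}$. This is at most $n^{-c}$, because $2^j\ge n^c$ and $s\le L^{20}$. This proves (3).

For (4), if $\tilde K=K$, then (a) forces $\tilde x=x$. So let $J=K\cap\tilde K$ have codimension $g$ in $K$, where $0<g<h$. Let $J$ and $\tilde K$ have supports of sizes $u$ and $\tilde s$. There are at most $4\cdot2^{gh}$ choices of $J$. Given $J$, there are at most $n^{\tilde s-u}$ choices of the support of $\tilde K$, then at most $2^{g\tilde s}$ choices of $\tilde K$, and at most $2^h$ choices of $\tilde x$. Each such marker is present with conditional probability $2^{-gr}$. Since $\tilde s+h=(1/11+o(1))r$, the contribution of given $g$, $u$, and $\tilde s$ is at most $2^\alpha$, where
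\[
\alpha=(\tilde s-u)L-0.9gr.
\]
If $\dim J\ge h/20$, then $\tilde s-u\le L^{0.8}+2g$ by (b), so $\alpha\le-r/2$. Otherwise $g>0.95h$, while $u\ge s/10$. Then
\[
\alpha\le\bigl(0.9/11-0.0855+o(1)\bigr)rL\le-r/2.
\]
Summing over $g$, $u$, and $\tilde s$ proves (4).

\emph{Typical markers in Case II.} Call $(x,K)$ typical if both words of $K-\{0,x\}$ have weights in $[0.65s,0.67s)$. For a random marker of type $(w,s)$, each of these weights is distributed as $s-w+\mathrm{Bin}(w,1/2)$, with mean in $[0.66s,0.665s]$. This gives (3).

For (4), again $\tilde K=K$ forces $\tilde x=x$. Otherwise $K\cap\tilde K$ is spanned by one of three words $y$, whose weight $u$ is at least $0.65s$. There are $t4^r$ markers with types in $\Lambda$. By symmetry, at most $3t4^r/\binom nu$ of their spaces contain $y$. So the expectation in (4) is at most $9t2^r/\binom nu$, for the least such $u$. Put $\sigma=s/n\le0.2$. By (\ref{eq:entropy}) and (\ref{eq:lower}),
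\begin{align*}
2\log\binom nu&\ge2nH(0.65\sigma)-O(L)\ge s\bigl(1.3\log(1/\sigma)+2.43\bigr)-O(L)\\
&\ge s\bigl(\log(3\ee/\sigma)+0.09\bigr)-O(L)\ge2r+0.09s-O(L).
\end{align*}
Since $s\ge cL^{19}$, this proves (4).
\end{proof}

\section{Reducing the rank}\label{sec:reduce}

We keep the notation of Section \ref{sec:markers}. The next proposition is the inductive step. It will be applied up to $O(L^2)$ times, so it matters that the factor it loses is close to $1$ when $r/n$ is small.

\begin{prop}\label{prop:step}
Let $\theta=(0.4r/n)^{1/40}$, and let $p'$ be the maximum of $p(n-s,r-s+h)$ over $(w,s)\in\Lambda$. Then
\[
p(n,r)\le\frac{p'+O(\eps)}{1-\theta-4\eps}.
\]
\end{prop}

\begin{proof}
Note that $\theta\le0.2^{1/40}<0.97$. Let $M=M(n,r)$, and let $\mathcal{P}$ be the set of present typical markers. We first show that, with probability $1-O(\eps)$, the matroid $M$ is rigid of rank $r$ and the following hold.
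\begin{enumerate}
\item[(i)] $|\mathcal{P}|\ge(1-2\eps)t$.
\item[(ii)] The support of each member of $\mathcal{P}$ has nullity $h$. Distinct members have $K\cap\tilde K=0$ and have transverse supports.
\item[(iii)] Each element lies in the supports of at most $(\theta+\eps)t$ members of $\mathcal{P}$.
\end{enumerate}

Rigidity is Lemma \ref{lem:rigid}. By Lemma \ref{lem:markers}, $|\mathcal{P}|$ has mean at least $(1-\eps)t$ and variance at most $2t$. So (i) fails with probability at most $2/(\eps^2t)\le2\eps$.

For (ii), Lemma \ref{lem:markers}(4) shows that pairs with $K\cap\tilde K\ne0$ occur with probability at most $tn^{-3}$. Given that a marker is present, the columns in its support $Y$ define a uniformly random linear map from $\F^Y/K$ to $\F^r$. This map is injective, so that $Y$ has nullity $h$, except with probability at most $2^{-0.6r}$. Similarly, given two present markers with $K\cap\tilde K=0$, the cycles in $Y\cup\tilde Y$ are exactly the words of $K+\tilde K$, except with probability at most $2^{-0.2r}$. The remaining columns are independent and uniform, so (T1) fails with conditional probability at most $n^22^{-0.2r}$.

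Next, the support of a random typical marker of a given type is a uniformly random set of at most $0.2n$ elements. By Hoeffding's inequality, it contains half of the support of a given word of weight at least $s/10$ with probability at most $2^{-cs}$. So the expected number of pairs in $\mathcal{P}$ with independent spaces whose words violate (T2) is at most $t^22^{h+1-cs}$. All these probabilities remain $o(\eps)$ after multiplying by the expected number of markers or pairs. This proves (ii).

For (iii) in Case I, the expected number of pairs in $\mathcal{P}$ with independent spaces and intersecting supports is at most $t^2r^2/n=o(\eps)$. So we may assume that the supports are disjoint, and $1\le\eps t$.

In Case II, let $m=\lfloor\frac12\log(\eps t)\rfloor$. Suppose that (ii) holds and that $e$ lies in more than $(\theta+\eps)t$ supports. A subspace with at most $4^m\le\eps t$ words meets at most $\eps t$ of the spaces $K$ nontrivially. So we can choose, one member at a time, at least $(\theta t)^m$ ordered $m$-tuples in $\mathcal{P}$ with independent spaces and with $e$ in every support. The expected number of such tuples is at most $(0.4rt/n)^m=(\theta^{40}t)^m$. By Markov's inequality and a union bound over $e$, this happens with probability at most $n\theta^{39m}$. If $r\ge n^{0.99}$, then $m\ge0.49L$ and $\theta^{39}\le2^{-2.26}$. If $r<n^{0.99}$, then $m\ge200$ and $\theta^{39}\le n^{-0.009}$. In both cases $n\theta^{39m}\le n^{-0.1}$. This proves (iii).

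Call a member of $\mathcal{P}$ with support $Y$ \emph{spoiled} if another present marker has the same type, or if $Y$ has nullity $h$ and $M/Y$ is not determined. Given that a typical marker is present, the first has probability at most $\eps+n^{-3}$, by parts (1) and (4) of Lemma \ref{lem:markers}. Given also the columns in $Y$, and that $Y$ has nullity $h$, the contraction $M/Y$ is distributed as $M(n-s,r-s+h)$. So the expected number of spoiled members is at most $(p'+2\eps)t$. By Markov's inequality, fewer than $(1-\theta-4\eps)t$ are spoiled, except with probability at most $(p'+2\eps)/(1-\theta-4\eps)$.

It remains to show that $M$ is determined when all these events hold. More than $(\theta+2\eps)t$ members of $\mathcal{P}$ are unspoiled. By (iii), each element is missed by the supports of at least a fraction $\eps$ of them. So a random sample of $\lceil2L/\eps\rceil$ unspoiled members has supports with empty intersection, with positive probability. Let $Y_1,\ldots,Y_k$ be the distinct supports in such a sample. They are pairwise transverse, and $2\le k\le n^{1/4}$.

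Let $(x,K)$ be the marker with support $Y_j$, and let $(w,s)$ be its type. The cycles in $Y_j$ are the words of $K$. Each nonzero one has weight more than $w/2$, so the support $Z$ of $x$ is not a union of two disjoint nonempty cycles. Hence $Z$ is a circuit, and $Z\subset Y_j$ is a pair as in Lemma \ref{lem:read}(2). Any other pair with these sizes and nullities would give another present marker of type $(w,s)$, so there is none.

Now let $M'$ be binary with $\G(M')=\G(M)$. Then $M'$ is loopless and has rank $r$. By Lemma \ref{lem:read}(2), it has a contraction with the same $\G$-invariant as $M/Y_j$. Since $M/Y_j$ is determined, that contraction is isomorphic to $M/Y_j$. Theorem \ref{thm:glue} gives $M'\cong M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\G(M)$ and $\G(M^*)$ determine each other \cite{Derksen}, we may assume for the second assertion that $r\le n/2$. It suffices to show that $p(n,r)=O(L^{-0.1}\log L)$.

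Start from $(n_0,r_0)=(n,r)$. While $r_i>(\log n_i)^{1.9}$, apply Proposition \ref{prop:step} and pass to the pair
\[
(n_{i+1},r_{i+1})=(n_i-s_i,\;r_i-s_i+h_i)
\]
that attains the maximum $p'$. Since $s_i-h_i\ge0.9s_i$, we have $\sum s_i\le r/0.9$, so $n_i\ge n/3$ throughout. Since $r_{i+1}\ge0.6r_i$, Theorem \ref{thm:low} applies to the last pair.

Put $R_i=r_i/n_i$. As long as $R_i\le1/2$, Lemma \ref{lem:markers}(2) gives
\[
\frac{R_{i+1}}{R_i}\le\frac{1-0.9s_i/r_i}{1-0.5s_i/r_i}\le1-0.4\,\frac{s_i}{r_i}\le1-\frac{c}{\log(2/R_i)}.
\]
So $R_i$ decreases, and for each integer $a\ge1$ there are $O(a)$ steps with $2^{-a-1}<R_i\le2^{-a}$. Hence there are $O(L^2)$ steps in all, and $\sum\theta_i=O(\sum_aa2^{-a/40})=O(1)$.

The steps in Case II contribute $O(1/L)$ to $\sum\eps_i$. Each step in Case I has $r_i\le L^{20}$ and reduces the rank by a constant factor, so there are $O(\log L)$ such steps. Thus $\sum\eps_i=O(L^{-0.1}\log L)$. Since each $\theta_i<0.97$, the product of the factors $(1-\theta_i-4\eps_i)^{-1}$ is bounded. Therefore
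\[
p(n,r)=O\Bigl(n^{-c}+\sum\eps_i\Bigr)=O(L^{-0.1}\log L).
\]

For the first assertion, there are $\Theta(2^{r(n-r)})$ binary matroids of rank $r$ on $[n]$. So almost all of the $b_n$ binary matroids on $[n]$ have rank between $n/3$ and $2n/3$, and hence almost all are determined. The determined ones fall into at least $(1-o(1))b_n/n!$ isomorphism classes. By Wild's theorem \cite{Wild}, the total number of isomorphism classes is $(1+o(1))b_n/n!$.
\end{proof}

\section{Non-binary matroids and the Tutte polynomial}\label{sec:compare}

The first part of Theorem \ref{thm:compare} holds because, when the rank is small enough, the $\G$-invariant detects that the matroid is binary. Recall that a \emph{coline} is a flat of corank two.

\begin{lemma}\label{lem:binary}
Let $M$ be a matroid with $N$ hyperplanes and $\frac13\binom N2$ colines, each contained in exactly three hyperplanes. Then every matroid $M'$ with $\G(M')=\G(M)$ is binary.
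\end{lemma}

\begin{proof}
By \cite[Proposition 5.2]{BK}, $M'$ has the same numbers of hyperplanes, colines, and incident pairs as $M$. So if $d(X)$ is the number of hyperplanes of $M'$ that contain the coline $X$, then the average of $d(X)$ is $3$. Two hyperplanes contain at most one common coline, so $\sum_X\binom{d(X)}2\le\binom N2$. Thus the average of $\binom{d(X)}2$ is at most $3$. By strict convexity, $d(X)=3$ for all $X$. By the scum theorem, $M'$ has no $U_{2,4}$-minor, so it is binary by Tutte's theorem (see \cite{Oxley} for both).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
We work with $M=M(n,r)$ and use the notation $Z(D)$ and $z(D)$ of Section \ref{sec:low}.

Let $r\le n/16$. The probability that some functional on some $3$-dimensional space $D$ is not the restriction of a column is at most $8\cdot2^{3r}(7/8)^n=o(1)$. When this does not happen, the hyperplanes and colines of $M$ correspond bijectively to the subspaces of dimensions one and two. So Lemma \ref{lem:binary} applies with $N=2^r-1$, and (1) follows from Theorem \ref{thm:main}.

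Now let $r\le n^{1/7}$, and assume that $M$ has rank $r$. The Tutte polynomial is determined by the numbers $b_{il}$ of sets of size $i$ and corank $l$. Counting the pairs $(S,D)$ with $|S|=i$, $\dim D=j$, and $S\subseteq Z(D)$ gives
\[
\sum_{\dim D=j}\binom{z(D)}i=\sum_{l\ge j}b_{il}\binom lj_{\!2},
\]
where $\binom lj_2$ is a Gaussian coefficient. This system is triangular. So the Tutte polynomial is determined by the numbers of spaces $D$ with given values of $\dim D$ and $z(D)$.

There are at most $2^{r^2}$ spaces $D$. By Hoeffding's inequality, with probability $1-o(1)$ they all satisfy $|z(D)-n2^{-\dim D}|\le r\sqrt n$. The Tutte polynomial is then specified by $O(r^2\sqrt n)$ integers between $0$ and $2^{r^2}$. So it belongs to a fixed list of $2^{O(r^4\sqrt n)}=2^{o(rn)}$ polynomials.

There are at least $2^{r(n-r)}$ binary matroids of rank $r$ on $[n]$. The polynomials on the list that belong to fewer than $2^{0.9rn}$ of them account for a vanishing fraction. Since $n!\le2^{0.2rn}$, each of the other polynomials belongs to at least $2^{rn/2}$ isomorphism classes.
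\end{proof}

We end with three questions that our methods leave open. First, is a typical binary matroid of rank near $n/2$ determined by its $\G$-invariant among all matroids? Lemma \ref{lem:binary} does not apply to it. Second, does Theorem \ref{thm:main} hold over every finite field? Over a large field, the circuits of a typical matroid of rank near $n/2$ are nearly spanning, so contractions by cyclic sets are too small to overlap as in Section \ref{sec:glue}. Third, does the Tutte polynomial determine almost all binary matroids of rank near $n/2$? By Theorem \ref{thm:compare}(2), a proof would have to use the fact that the rank is large.

\begin{thebibliography}{99}

\bibitem{BES} L.~Babai, P.~Erd\H{o}s, and S.~M.~Selkow, Random graph isomorphism, \emph{SIAM J.\ Comput.}\ 9 (1980) 628--635.

\bibitem{BLR} M.~Blum, M.~Luby, and R.~Rubinfeld, Self-testing/correcting with applications to numerical problems, \emph{J.\ Comput.\ System Sci.}\ 47 (1993) 549--595.

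\bibitem{Bollobas} B.~Bollob\'as, Almost every graph has reconstruction number three, \emph{J.\ Graph Theory} 14 (1990) 1--4.

\bibitem{BPR} B.~Bollob\'as, L.~Pebody, and O.~Riordan, Contraction-deletion invariants for graphs, \emph{J.\ Combin.\ Theory Ser.\ B} 80 (2000) 320--345.

\bibitem{Bonin} J.~E.~Bonin, Free products, extremal matroids, and a generalization of perfect matroid designs, arXiv:2607.09972.

\bibitem{BK} J.~E.~Bonin and J.~P.~S.~Kung, The $\G$-invariant and catenary data of a matroid, \emph{Adv.\ in Appl.\ Math.}\ 94 (2018) 39--70; arXiv:1510.00682.

\bibitem{BdM} J.~E.~Bonin and A.~de~Mier, T-uniqueness of some families of $k$-chordal matroids, \emph{Adv.\ in Appl.\ Math.}\ 32 (2004) 10--30.

\bibitem{Derksen} H.~Derksen, Symmetric and quasi-symmetric functions associated to polymatroids, \emph{J.\ Algebraic Combin.}\ 30 (2009) 43--86.

\bibitem{DF} H.~Derksen and A.~Fink, Valuative invariants for polymatroids, \emph{Adv.\ Math.}\ 225 (2010) 1840--1892.

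\bibitem{FK} M.~J.~Falk and J.~P.~S.~Kung, Algebra and valuations related to the Tutte polynomial, arXiv:1711.08816.

\bibitem{LPR} H.~Lefmann, K.~T.~Phelps, and V.~R\"odl, Rigid linear binary codes, \emph{J.\ Combin.\ Theory Ser.\ A} 63 (1993) 110--128.

\bibitem{MNWW} D.~Mayhew, M.~Newman, D.~Welsh, and G.~Whittle, On the asymptotic proportion of connected matroids, \emph{European J.\ Combin.}\ 32 (2011) 882--890.

\bibitem{MOSS} T.~Miezaki, M.~Oura, T.~Sakuma, and H.~Shinohara, The Tutte polynomials of genus $g$, arXiv:2402.06845.

\bibitem{Oxley} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{Wakefield} M.~Wakefield, Chain Tutte polynomials, arXiv:2305.02874.

\bibitem{Wild} M.~Wild, The asymptotic number of binary codes and binary matroids, \emph{SIAM J.\ Discrete Math.}\ 19 (2005) 691--699.

\end{thebibliography}

\end{document}
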